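\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\To}{\longrightarrow}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{An elementary classification of minimal analytic strong $n$-gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Avil\'es and Todorcevic that analytic strong $n$-gaps have a finite basis, including the exact list of minimal gaps. The only partition theorem involved concerns pairs of nodes of a tree, and is derived from the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Multiple gaps were defined by Avil\'es and Todorcevic in \cite{multiplegaps}. An $n$-gap on a countable set $N$ is a family $\Gamma=\{\Gamma(i):i\in n\}$ of mutually orthogonal ideals which cannot be separated: if each $c_i$ almost contains all members of $\Gamma(i)$, then $\bigcap_{i\in n}c_i$ is infinite. The gap is \emph{strong} if there is not even a countable family $\mathcal C$ such that, for all choices of $a_i\in\Gamma(i)$, some sets $c_i\in\mathcal C$ with finite intersection satisfy $a_i\subset^\ast c_i$ for all $i$.\footnote{One may equivalently ask that the members of $\mathcal C$ be infinite, since each ideal of a gap has an infinite member.} It is analytic if each $\Gamma(i)$ is an analytic subset of $2^N$. We put $\bar n=n\cup\{\infty\}$, and we write $\Gamma(\infty)$ for the ideal $\Gamma^\perp$ of sets orthogonal to all the $\Gamma(i)$, $i\in n$.

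\begin{defn}
For $n$-gaps $\Gamma$ on $N$ and $\Gamma'$ on $N'$, we write $\Gamma\leq\Gamma'$ if some injection $\phi:N\To N'$ sends members of $\Gamma(k)$ to members of $\Gamma'(k)$ for every $k\in\bar n$.
\end{defn}

\begin{defn}
Two gaps are equivalent if each is below the other. An analytic strong $n$-gap is minimal if it is equivalent to all analytic strong $n$-gaps below it.
\end{defn}

We give a new proof of the following result of \cite{stronggaps}, and of its precise form, Theorem~\ref{thetypes}, which lists the minimal gaps without repetition.

\begin{thm}[Avil\'es, Todorcevic]\label{basis}
Every analytic strong $n$-gap has a minimal one below it, and for each $n$ the minimal ones fall into finitely many equivalence classes.
\end{thm}

The proof in \cite{stronggaps} applies Milliken's theorem on infinite subtrees \cite{Milliken} to a tree provided by a dichotomy from \cite{multiplegaps}, which extends one from \cite{Todorcevicgap}. The list is then obtained by characterizing the order between gaps of combs through reduction maps, and by following several invariants along those maps. The later account \cite{survey} has the same plan, and notes that the partition theorem of \cite{IHES} can replace Milliken's. We know of no other proof.

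We keep the dichotomy and the gaps of combs, and simplify the rest in three ways. First, Milliken's theorem is not needed, and neither is the Halpern--L\"auchli theorem behind it: because ideals are closed under subsets, it is enough to color pairs of nodes (Lemmas~\ref{pairs} and~\ref{combs}). Second, one more coloring of pairs and a passage to limit branches replace the characterization of the order. Third, we read the parameters of the list as a minimal edge cover, so that most of the comparison of invariants becomes the remark that two nested minimal covers are equal. Apart from K\"onig's lemma, we use only the basic closure properties of analytic sets and the fact that the nonempty ones are continuous images of $\omega^\omega$. The sources of the individual arguments are given in Section~\ref{remarks}.

\section{Preliminaries}

\textbf{Set operations}. Throughout, $n=\{0,\ldots,n-1\}$ is a positive integer, and $a\subset^\ast b$ means that $a\setminus b$ is finite. Sets are orthogonal if their intersection is finite, and $I^\perp$ consists of the sets orthogonal to all members of $I$. Ideals contain all finite sets. We write $\langle A\rangle^2$ for the set of ordered pairs of distinct elements of $A$.\\

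\textbf{Trees}. Let $M$ be a finite nonempty ordered alphabet. The elements of $T=M^{<\omega}$ are nodes and those of $M^\omega$ are branches. We use $\leq$ for extension, $|s|$ for length, $s\wedge t$ for the longest common initial segment, and $[s]=\{t\in T:s\leq t\}$ for the cone above $s$. The order $\prec$ lists $T$ by length, and lexicographically within each level. For distinct nodes or branches $r,t$, the incidence $\inc(r,t)$ is defined as follows. If they are incomparable, it is the pair $(u,v)$ with $(r\wedge t)^\frown u\leq r$ and $(r\wedge t)^\frown v\leq t$. If $t^\frown u\leq r$ or $r^\frown u\leq t$, it is $(u,u)$. For a function $f$ on $M^2$ we abbreviate
$$f[r,t]=f(\inc(r,t)).$$
A branch is a \emph{limit} of $a\subset T$ if each of its initial segments has infinitely many extensions in $a$. By K\"onig's lemma, every infinite set has a limit.\\

\textbf{Combs}. A $(u,v)$-comb is a set $\{t_0,t_1,\ldots\}\subset T$ for which there are nodes $s_0,s_1,\ldots$, its spine, such that $s_i{}^\frown u\leq s_{i+1}$, $|t_i|<|s_{i+1}|$, and
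$$t_i=s_i\ \text{ if } u=v,\qquad s_i{}^\frown v\leq t_i\ \text{ if } u\neq v.$$
For $i<j$ we have $t_j\wedge t_i=s_i$ and $\inc(t_j,t_i)=(u,v)$. Thus combs with different pairs $(u,v)$ are orthogonal. An infinite subset of a $(u,v)$-comb is a $(u,v)$-comb. Also, \emph{every infinite $a\subset T$ contains a comb}: take a limit $y$ of $a$, choose $t_i\in a$ with $|t_{i+1}\wedge y|>|t_i|$, and pass to a subsequence on which $\inc(y,t_i)$ is constant.\\

\textbf{Large sets}. An \emph{embedding} is a map $e:T\To T$ such that $e(s)^\frown u\leq e(s^\frown u)$ for all $s,u$, and $|e(s)|<|e(t)|$ whenever $s\prec t$. Embeddings are injective and closed under composition. They preserve $\prec$, meets and incidences, and they send $(u,v)$-combs to $(u,v)$-combs. A set is \emph{large} if it contains the range of an embedding, and \emph{small} otherwise. A recursion along $\prec$ shows that a set which meets every cone above some fixed node is large. We need two facts.
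\begin{itemize}
\item[(L1)] A large set $R$ has arbitrarily long elements $t$ such that $R\cap[t^\frown u]$ is large for all $u\in M$.
\item[(L2)] A finite union of small sets is small.
\end{itemize}
For (L1), if $\ran e\subset R$, take $t=e(s)$ and use the embedding $r\mapsto e(s^\frown u^\frown r)$. For (L2), if $\ran e\subset P\cup Q$, then either $e^{-1}(P)$ meets every cone or $e^{-1}(Q)$ contains a cone. So one of these preimages is large, and then so is its image.\\

\textbf{Fusion}. We construct embeddings into a given large set $R_\emptyset$ by treating the nodes one by one in the order $\prec$. An untreated node is \emph{waiting} if all its proper initial segments have been treated. At each moment there are finitely many waiting nodes, pairwise incomparable, and each of them, $p$, has a large reservoir $R_p$. To treat $p$, we choose $e(p)\in R_p$ as in (L1), longer than all previous values of $e$, and put $R_{p^\frown u}=R_p\cap[e(p)^\frown u]$. Between two steps we may shrink the reservoirs; \emph{shrinking} always means passing to a large subset. The result is an embedding $e$ which maps $[p]$ into every set that served as the reservoir of $p$.

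\section{Coloring pairs and combs}\label{ramsey}

\begin{lem}\label{pairs}
Let $c:\langle T\rangle^2\To K$ with $K$ finite. Every large set has a large subset $H$ such that, for some $h:M^2\To K$, we have $c(r,t)=h[r,t]$ for all $r,t\in H$ with $|t|<|r|$.
\end{lem}

Proof: Write $Q(t,k)=\{r\in Q:c(r,t)=k\}$. A pair $(Q,P)$ of disjoint large sets is \emph{$k$-saturated} if, for every large $Q'\subset Q$, the set of $t\in P$ for which $Q'(t,k)$ is small is itself small. This property survives shrinking. If $(Q,P)$ is not $k$-saturated, we can shrink it so that $Q(t,k)$ is small for all $t\in P$. By (L2), this cannot be done successively for all $k\in K$. Hence every pair of disjoint large sets can be shrunk to a pair which is $k$-saturated for some $k$.

We do a fusion inside the given set, attaching a function $h_s:M^2\To K$ to each treated node $s$. Writing $k(q,p)=h_{q\wedge p}[q,p]$, we keep $(R_q,R_p)$ $k(q,p)$-saturated for all distinct waiting nodes $q,p$. When the turn of $p$ comes, we proceed as follows.
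\begin{enumerate}
\item Remove from $R_p$ all $t$ such that $R_q(t,k(q,p))$ is small for some other waiting $q$. By saturation and (L2), what remains is large.
\item Treat $p$, and replace each of those $R_q$ by $R_q(e(p),k(q,p))$.
\item Shrink the new reservoirs and define $h_p$ so that $c(\cdot,e(p))$ has constant value $h_p(u,u)$ on $R_{p^\frown u}$, and $(R_{p^\frown u},R_{p^\frown v})$ is $h_p(u,v)$-saturated for all $u\neq v$.
\end{enumerate}
The saturation required between $p^\frown u$ and an older waiting node is inherited from $p$.

Let $t\prec r$, and let $q\leq r$ be the node which is waiting just after the turn of $t$. Then $e(r)\in R_q$ and $q\not\leq t$, so (2) or (3) gives
$$c(e(r),e(t))=k(q,t)=h_{r\wedge t}[r,t].$$
By (L2) there is an embedding $e'$ such that $h_{e'(s)}$ is the same function $h$ for all $s$. Take $H=\ran(e\circ e')$.$\qed$\\

\begin{lem}\label{combs}
Let $I$ be an analytic ideal on $T$ and let $u\neq v$. Some embedding sends all $(u,v)$-combs to members of $I$, or all of them to members of $I^\perp$.
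\end{lem}

Proof: Fix a continuous surjection $\pi:\omega^\omega\To I$. For $\rho\in\omega^{<\omega}$, call $R\subset T$ \emph{$\rho$-free} if there is no $w\geq\rho$ in $\omega^\omega$ such that $R\cap\pi(w)$ contains a $(u,v)$-comb. Call $R$ \emph{$\rho$-rich} if it has no large $\rho$-free subset. Both properties pass to subsets. An embedding with $\emptyset$-free range sends all $(u,v)$-combs to members of $I^\perp$, so we assume that $T$ is $\emptyset$-rich.

Enumerate $\omega^{<\omega}$, and do a fusion in which $R_p$ is made $\rho$-free or $\rho$-rich for each of the first $|p|$ sequences $\rho$. Let $S$ be the range of the resulting embedding, and $S_s=S\cap[s]$. For each $\rho$, the set $S_s$ is $\rho$-free or $\rho$-rich for all but finitely many $s\in S$.

By a $(u,v)$-pair we mean a pair of nodes $(r,t)$ with $|t|<|r|$ and $\inc(r,t)=(u,v)$. A pair $(r,t)$ is \emph{$\rho$-good}, with witness $\rho'$, if
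$$\rho<\rho'\in\omega^{<\omega},\qquad t\in\pi(w)\text{ for all }w\geq\rho',\qquad S_r\text{ is $\rho'$-rich}.$$

Claim: A large $\rho$-rich subset of $S$ can be shrunk so that all its $(u,v)$-pairs are $\rho$-good.

Proof of the claim: By Lemma~\ref{pairs}, we shrink it to a set $H$ in which all $(u,v)$-pairs are $\rho$-good or none is. Since $H$ is not $\rho$-free, there are $w\geq\rho$ and a $(u,v)$-comb $\{t_0,t_1,\ldots\}\subset H\cap\pi(w)$. Its spine $s_0,s_1,\ldots$ lies in $S$, which is closed under meets. By continuity, there is $\rho'$ with $\rho<\rho'<w$ such that $t_0\in\pi(w')$ for all $w'\geq\rho'$. Each $S_{s_i}$ contains a tail of the comb, so it is not $\rho'$-free. Hence for some $i>0$ it is $\rho'$-rich, and so is its subset $S_{t_i}$. Thus $(t_i,t_0)$ is $\rho$-good, which proves the claim.\\

Now we build $e$ by a fusion inside $S$, carrying along a growing finite set $\Sigma\subset\omega^{<\omega}$, initially $\{\emptyset\}$. Just before treating $p$ we do the following.
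\begin{enumerate}
\item Choose $r_p\in R_p$, longer than all previous values of $e$, with $R_p\cap[r_p]$ large.
\item For each $\rho\in\Sigma$ and $t\prec p$ such that $(r_p,e(t))$ is $\rho$-good, choose a witness. Then add these witnesses to $\Sigma$, and call the result $\Sigma_p$.
\item Using the claim, shrink $R_p$ to a set $H_p\subset S_{r_p}$ all of whose $(u,v)$-pairs are $\rho$-good for every $\rho\in\Sigma_p$ such that $S_{r_p}$ is $\rho$-rich.
\end{enumerate}

Let $a=\{t_0,t_1,\ldots\}$ be a $(u,v)$-comb with spine $s_0,s_1,\ldots$, and write $r^i=r_{s_i}$. We find $\rho_i\in\Sigma_{s_i}$ such that $S_{r^i}$ is $\rho_i$-rich, starting with $\rho_0=\emptyset$. The nodes $r^{i+1}$ and $e(t_i)$ lie in $H_{s_i}$, above $e(s_i)^\frown u$ and $e(s_i)^\frown v$ respectively, and the first is longer because $t_i\prec s_{i+1}$. By (3) they form a $\rho_i$-good pair, and (2) provides a witness $\rho_{i+1}\in\Sigma_{s_{i+1}}$. For $w=\bigcup_i\rho_i$ we get $e(a)\subset\pi(w)$, so $e(a)\in I$.$\qed$

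\section{The proof of Theorem \ref{basis}}

\begin{defn}
Let $f:M^2\To\bar n$. The \emph{color} of a $(u,v)$-comb is $f(u,v)$. For $i\in n$, $\Gamma_f(i)$ is the ideal on $M^{<\omega}$ generated by the combs of color $i$.
\end{defn}

These ideals are analytic and mutually orthogonal. For every $k\in\bar n$, a comb belongs to $\Gamma_f(k)$ if and only if its color is $k$.

\begin{prop}\label{standard}
If $n\subset\ran f$, then $\Gamma_f$ is a strong $n$-gap. Moreover, for an $n$-gap $\Gamma$, an injection $\phi$ witnesses $\Gamma_f\leq\Gamma$ if and only if it sends combs of color $k$ to members of $\Gamma(k)$, for all $k\in\bar n$.
\end{prop}

Proof: Let $(c^j_i)_{i\in n}$, for $j<\omega$, be tuples of subsets of $T$, each tuple having finite intersection. By (L2) and fusion, there is an embedding $e$ such that each $e([p])$ is disjoint from $c_i^{|p|}$ for some $i$. Take a branch $y$ in which every letter occurs infinitely often, and for each $i\in n$ a comb $a_i$ of color $i$ with spine along $y$. Then $e(a_i)\in\Gamma_f(i)$, and $a_i\subset^\ast[p]$ for all $p<y$. So for every $j$ there is $i$ with $e(a_i)\not\subset^\ast c^j_i$. This shows that $\Gamma_f$ is a gap, and a strong one.

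In the second statement, the only point to check is that the condition on combs gives $\phi(a)\in\Gamma(\infty)$ for all $a\in\Gamma_f(\infty)$. If not, $a$ contains an infinite set, hence a comb $b$, whose image is in $\Gamma(i)$ for some $i\in n$. But $b$ has color $\infty$, so $\phi(b)\in\Gamma(\infty)$, a contradiction.$\qed$\\

The next lemma is \cite[Theorem 7]{multiplegaps}. We include its proof in condensed form.

\begin{lem}\label{chains}
If $\Gamma$ is an analytic strong $n$-gap on $N$, there is an injection $\phi:n^{<\omega}\To N$ which sends $(i,i)$-combs to members of $\Gamma(i)$ for every $i\in n$.
\end{lem}

Proof: Let $(\pi_i)_{i\in n}:\omega^\omega\To\prod_{i\in n}\Gamma(i)$ be a continuous surjection. For $Y\subset\omega^\omega$ put $c_i(Y)=\bigcup_{w\in Y}\pi_i(w)$, and call $Y$ thin if $\bigcap_i c_i(Y)$ is finite. As $\Gamma$ is strong, countably many thin sets cannot cover $\omega^\omega$. Remove all basic open sets that can be so covered. There remains a nonempty closed set $U_\emptyset$ with no nonempty relatively open thin subset.

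We define $\phi(s)$ and nonempty relatively clopen sets $U_s\subset U_\emptyset$ by recursion along $\prec$. Given $U_s$, choose $\phi(s)\in\bigcap_i c_i(U_s)$ different from all previous values. By continuity, choose $U_{s^\frown i}\subset U_s$ of diameter at most $2^{-|s|}$ such that $\phi(s)\in\pi_i(w)$ for all $w\in U_{s^\frown i}$. If $a$ is an $(i,i)$-comb, the sets $U_{s^\frown i}$ for $s\in a$ decrease to a point $w$, and $\phi(a)\subset\pi_i(w)$.$\qed$\\

\begin{thm}\label{contain}
Below every analytic strong $n$-gap $\Gamma$ there is a gap $\Gamma_g$, where $g:n^2\To\bar n$ satisfies $g(i,i)=i$ for all $i\in n$.
\end{thm}

Proof: Start with $\phi$ from Lemma~\ref{chains}. For each $i\in n$ and $(u,v)\in\langle n\rangle^2$ in turn, apply Lemma~\ref{combs} to the analytic ideal $\{a:\phi(a)\in\Gamma(i)\}$, and compose $\phi$ with the embedding obtained. This keeps what was achieved at earlier steps. In the end, for all $i$ and $u\neq v$, the images of the $(u,v)$-combs are all in $\Gamma(i)$ or all in $\Gamma(i)^\perp$. By orthogonality, the first case occurs for at most one $i$. Let $g(u,v)$ be that $i$, or $\infty$ if there is none, let $g(i,i)=i$, and apply Proposition~\ref{standard}.$\qed$\\

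Theorem~\ref{basis} follows. There are finitely many such gaps $\Gamma_g$, and by Theorem~\ref{contain} those which are minimal among them are minimal among all analytic strong $n$-gaps. One of them lies below any given analytic strong $n$-gap, and is equivalent to it if the latter is minimal.

\section{Types}\label{sectiontypes}

An \emph{edge} is a subset of $\bar n$ with one or two elements. The edges of a function $f:M^2\To\bar n$ are the members of
$$\E(f)=\big\{\{f(u,v),f(v,u)\}:u\neq v\big\}.$$
A family $G$ of edges is a \emph{minimal cover} of $F\subset n$ if $F\subset\bigcup G$ and no proper subfamily has this property. Each $z\in G$ then has a \emph{private vertex}, meaning an element of $z\cap F$ which lies in no other member of $G$.

\begin{defn}
An $n$-type is a triple $\alpha=(A,\psi,G)$, where
\begin{enumerate}
\item $A\subset n$ and $\psi:\langle A\rangle^2\To\bar n\setminus A$;
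\item $G$ is a minimal cover of $F=n\setminus(A\cup\ran\psi)$ by edges disjoint from $A$;
\item if $A=\emptyset$, then $G$ is a partition of $n$ into pairs.
\end{enumerate}
\end{defn}

Write each $z\in G$ as $\{\sigma(z),\tau(z)\}$, where $\sigma(z)$ is its least private vertex. Let $A^\ast=A$ if $A\neq\emptyset$ and $A^\ast=\{0\}$ otherwise, and put $\sigma(k)=k$ for $k\in A^\ast$. The alphabet of $\alpha$ is the disjoint union $M=G\sqcup A^\ast$, with the edges first, in increasing order of $\sigma$. We define $f^\alpha:M^2\To\bar n$ by
\begin{itemize}
\item $f^\alpha(u,u)=\sigma(u)$ for $u\in M$;
\item $f^\alpha(k,l)=\psi(k,l)$ for distinct $k,l\in A$;
\item $f^\alpha(z,v)=\sigma(z)$ and $f^\alpha(v,z)=\tau(z)$ if $z\in G$ and $v$ is a later letter.
\end{itemize}
The edges of $f^\alpha$ are the members of $G$ and the sets $\{\psi(k,l),\psi(l,k)\}$. Therefore $n\subset\ran f^\alpha$ and
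\begin{equation}\label{uncovered}
A=n\setminus\textstyle\bigcup\E(f^\alpha).
\end{equation}

These are the types of \cite{stronggaps} in another notation. There, a type consists of a partition $n=A\cup B\cup C\cup D\cup E$, a map $\psi:\langle A\rangle^2\To B\cup\{\infty\}$ with $B\subset\ran\psi$, a partition $\mathcal P$ of $C$ into singletons and pairs, and a map $\gamma:D\To B\cup E\cup\{\infty\}$ taking each value in $E$ at least twice; if $A=\emptyset$, then $\mathcal P$ must partition $n$ into pairs. Such data give the minimal cover
$$G=\mathcal P\cup\big\{\{d,\gamma(d)\}:d\in D\big\}$$
of $F=C\cup D\cup E$, whose set of private vertices is $C\cup D$. Conversely, given $(A,\psi,G)$, let $B=n\cap\ran\psi$, let $E$ consist of the elements of $F$ lying in at least two members of $G$, and let $\mathcal P$ consist of the members of $G$ having only private vertices. Every other member is $\{d,\gamma(d)\}$ with $d$ private and $\gamma(d)\in B\cup E\cup\{\infty\}$, and this recovers $D$ and $\gamma$. Under this bijection, $f^\alpha$ is the function defined in \cite{stronggaps}.

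\begin{thm}[Avil\'es, Todorcevic]\label{thetypes}
Each $\Gamma_{f^\alpha}$ is a minimal analytic strong $n$-gap, and each minimal analytic strong $n$-gap is equivalent to $\Gamma_{f^\alpha}$ for exactly one $n$-type $\alpha$.
\end{thm}

Proof: The gaps $\Gamma_{f^\alpha}$ are analytic, and strong by Proposition~\ref{standard}. We need two claims.\\

Claim 1: Every analytic strong $n$-gap has some $\Gamma_{f^\alpha}$ below it.\\

Proof of Claim 1: By Theorem~\ref{contain}, we may assume that the gap is $\Gamma_g$, with $g:n^2\To\bar n$ and $g(i,i)=i$. Let $A=n\setminus\bigcup\E(g)$, let $\psi$ be the restriction of $g$ to $\langle A\rangle^2$, and choose a minimal cover $G\subset\E(g)$ of $n\setminus(A\cup\ran\psi)$. This is a type, unless $A=\emptyset$ and some $z\in G$ has just one private vertex $k$. In that case we use instead the type $(\{k\},\emptyset,G\setminus\{z\})$. Either way, we have a type $\alpha=(A,\psi,G)$ such that $\psi$ is a restriction of $g$ and $G\subset\E(g)$.

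List $G$ in its order as $z_0,\ldots,z_{q-1}$, and choose $i_\xi\neq j_\xi$ with $g(i_\xi,j_\xi)=\sigma(z_\xi)$ and $g(j_\xi,i_\xi)=\tau(z_\xi)$. Put $x=(j_0,\ldots,j_{q-1})$, and assign to each letter of $M$ a word of length $q+1$:
$$b(z_\xi)=(j_0,\ldots,j_{\xi-1},i_\xi,0,\ldots,0),\qquad b(k)=x^\frown k\quad(k\in A^\ast).$$
The incidence of $b(z_\xi)$ with $x$, and with the word of any later letter, is $(i_\xi,j_\xi)$. Hence $f^\alpha(u,v)=g[b(u),d]$ for all $u,v\in M$, where $d=b(v)$ if $u\neq v$ and $d=x$ if $u=v$. Extend $b$ to $M^{<\omega}$ by concatenation, and consider the injection $\phi(s)=b(s)^\frown x$. It sends a $(u,v)$-comb $\{t_i\}$ with spine $(s_i)$ to an $\inc(b(u),d)$-comb with spine $b(s_i)^\frown(b(u)\wedge d)$; the condition on lengths holds because $|\phi(t_i)|=(q+1)|t_i|+q<|b(s_{i+1})|$. So $\phi$ preserves the colors of combs, and $\Gamma_{f^\alpha}\leq\Gamma_g$.\\

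Claim 2: $\Gamma_{f^\beta}\leq\Gamma_{f^\alpha}$ holds only when $\beta=\alpha$.\\

Proof of Claim 2: Write $\alpha=(A,\psi,G)$, $\beta=(A',\psi',G')$, $f=f^\alpha$ and $g=f^\beta$, and let $\phi$ witness $\Gamma_g\leq\Gamma_f$.

\emph{Step 1: pairs}. Apply Lemma~\ref{pairs} to the coloring $(r,t)\mapsto f[\phi(r),\phi(t)]$ and compose $\phi$ with an embedding into the set obtained. Then $\phi$ is still a witness, and $f[\phi(r),\phi(t)]=h[r,t]$ whenever $|t|<|r|$. The image of a $(u,v)$-comb belongs to $\Gamma_f(g(u,v))$, so it contains a comb of color $g(u,v)$. Taking $\phi(t)$ and $\phi(r)$ in the latter with $|t|<|r|$ and $|\phi(t)|<|\phi(r)|$, we see that $h(u,v)=g(u,v)$. Thus
$$f[\phi(r),\phi(t)]=g[r,t]\quad\text{whenever }|t|<|r|.$$

\emph{Step 2: limits}. For a node $s$, let $L(s)\neq\emptyset$ be the set of limits of $\phi([s])$. Choosing a long $r\geq s$ such that $\phi(r)$ agrees with $y$ beyond the length of $\phi(t)$, we get
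\begin{equation}\label{limit}
f[y,\phi(t)]=g[s,t]\quad\text{whenever }y\in L(s)\text{ and }s\not\leq t.
\end{equation}
Let $x=\phi(\emptyset)$, and pick $y_u\in L((u))$ for each letter $u$ of $\beta$. Since $f[y_u,x]=g(u,u)=\sigma(u)$, these branches are distinct, except possibly for $y_0$ and $y_z$ when $A'=\emptyset$ and $0\in z\in G'$. In that case apply \eqref{limit} to $t=(0,z)$. The value $f[y,\phi(t)]$ is $\sigma(z)$ on $L((0,z,z))$ and $\tau(z)\neq\sigma(z)$ on $L((0,0))$. So $L((0))$ has at least two elements, and we choose $y_0\neq y_z$.

For $u\neq v$, we can now apply \eqref{limit} to $y_u$ and a node $t\geq(v)$ such that $\phi(t)$ agrees with $y_v$ beyond $y_u\wedge y_v$. Altogether,
\begin{equation}\label{pattern}
f[y_u,x]=g(u,u),\qquad f[y_u,y_v]=g(u,v)\quad(u\neq v).
\end{equation}
In particular $\E(g)\subset\E(f)$, and so $A\subset A'$ by \eqref{uncovered}.

\emph{Step 3: $A'=A$ and $\psi'=\psi$}. We may assume that $A'\neq\emptyset$. By \eqref{uncovered}, $g$ takes no value in $A'$ off the diagonal. If $k,l\in A'$ and $y_k\wedge x<y_l\wedge x$, then \eqref{pattern} gives $g(k,l)=f[y_k,y_l]=f[y_k,x]=k$, which is impossible. So $y_k\wedge x$ is the same node $p$ for all $k\in A'$. Let $u_k$ be the letter with $p^\frown u_k\leq y_k$.

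Suppose that $A=\emptyset$, so that $\E(g)\subset\E(f)=G$, a partition of $n$ into pairs. A pair $z\in G$ which meets $A'$ is not in $\E(g)$, so both $k=\sigma(z)$ and $l=\tau(z)$ belong to $A'$. The function $f$ takes the value $l$ only at pairs $(v,z)$ with $v\neq z$, and it takes the value $k$ at no such pair. Thus $f[y_l,x]=l$ forces $p^\frown z\leq x$. But then $u_k\neq z$ and $k=f[y_k,x]=f(u_k,z)$, a contradiction.

So there is some $i\in A$. As $f$ takes the value $i$ only at $(i,i)$, the equality $f[y_i,x]=i$ gives $p=x$ and $u_i=i$. Hence $\sigma(u_k)=f[y_k,x]=k$ for every $k\in A'$. If $u_k$ were an edge, we would have $k\neq i$ and $g(k,i)=f(u_k,i)=k$, which is impossible. So $k=u_k\in A$. Therefore $A'=A$, and $\psi'(k,l)=f[y_k,y_l]=\psi(k,l)$ for distinct $k,l\in A$.

\emph{Step 4: $G'=G$}. Both families are now minimal covers of the same set $F$. The members of $G'$ meet $F$ and belong to $\E(g)\subset\E(f)$, and the only edges of $f$ which meet $F$ are those of $G$. So $G'\subset G$, and equality holds by minimality. This proves Claim 2.\\

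If $\Gamma\leq\Gamma_{f^\alpha}$ is an analytic strong $n$-gap, Claim 1 gives a type $\beta$ with $\Gamma_{f^\beta}\leq\Gamma$, and $\beta=\alpha$ by Claim 2. Hence $\Gamma_{f^\alpha}$ is minimal. Any minimal gap is equivalent to some $\Gamma_{f^\alpha}$ by Claim 1, and $\alpha$ is unique by Claim 2.$\qed$

\section{Remarks}\label{remarks}

The statements of Section~\ref{ramsey} are not new, as they follow from Milliken's theorem; see \cite[Theorem 4]{stronggaps}, \cite[Section 3]{survey}, and \cite{Kanellopoulos} for the dyadic tree. What we add is the direct derivation of Lemma~\ref{combs} from Lemma~\ref{pairs}. The latter is a tree version of Galvin's unpublished theorem on colorings of pairs of rationals, and saturated pairs are a known tool for such colorings, used for instance in \cite{RT}. Free and rich sets are a variant of the combinatorial forcing of \cite{GP}, and Lemma~\ref{combs} is modeled on Mathias' theorem \cite{Mathias} that a selective ultrafilter meets $I$ or $I^\perp$ for every analytic ideal $I$.

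Combs, the gaps $\Gamma_f$, and the statements of Proposition~\ref{standard} and Theorem~\ref{contain} come from \cite{stronggaps}. So do the words $b(u)$ in Claim 1 and the idea of choosing a minimal family of pairs there. The configuration \eqref{pattern} plays the role of their reduction maps, and Step 3 shortens an argument of theirs. Regularizing a witness $\phi$ by a partition theorem appears in \cite{survey}, where Milliken's theorem and a separate non-degeneration argument are used.

Finally, edge covers make the types easy to count. When $\psi$ takes no value in $n$, a one-point set $F=\{k\}$ has two admissible covers, by $\{k\}$ or by $\{k,\infty\}$, and a two-point set has $2\cdot2+1=5$. For $n=2$, the cases $|A|=2,1,0$ give $1+2\cdot2+1=6$ types. For $n=3$ and each $A$ of size two, three of the four maps $\psi$ leave $F$ empty and the fourth leaves one point. So the cases $|A|=3,2,1$ give $1+3\cdot(3+2)+3\cdot5=31$ types. These are the numbers found in \cite{stronggaps}.

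\end{document}
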